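# Isospectral two-step nilmanifolds: unbounded families in dimension nine, and hearing the dimension

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

In this paper a *nilmanifold* is a compact quotient $M=\Gamma\backslash G$ of a simply connected Lie group by a lattice, where the Lie algebra is $\mathfrak g=\mathfrak v\oplus\mathfrak z$, the commutator $\mathfrak z=[\mathfrak g,\mathfrak g]$ is central, and $\mathfrak v$ carries an inner product. Put $n=\dim\mathfrak v$ and $d=\dim\mathfrak z$. The sub-Laplacian is $\Delta=-\sum X_a^2$ for an orthonormal basis $X_a$ of $\mathfrak v$. "Isospectral" refers to $\Delta$ unless stated otherwise.

### Known results

The main theorem of Bauer, Furutani, Iwasaki and Laaroussi [BFIL, §7] gives, for every $m$, a family of $m+1$ nilmanifolds with pairwise non-isomorphic covering groups, isospectral for both the sub-Laplacian and the Laplacian. Their dimension is $8m+3$, so it grows with the size of the family.

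For the Laplacian, Gordon and Wilson [GW1] had found non-homeomorphic isospectral quotients of a single Heisenberg group. Locally non-isometric pairs are due to Gordon [G], and in dimensions 7 and 8 to Gordon–Wilson [GW2] and Schueth [Sch]. I know of no earlier construction with unboundedly many covering groups in a fixed dimension, for either operator.

The heat trace determines the Hausdorff dimension $n+2d$ [BFI, F]. However, [BFIL, §8] constructs nilmanifolds of different dimensions whose heat traces agree up to $O(t^\infty)$. Problem (b) there asks whether isospectral nilmanifolds must have the same dimension. This is proved in [BFIL, Remark 6.1] when both manifolds are of $H$-type, with standard lattices and metrics. See also [L] for a Poisson formula on generalized $H$-type nilmanifolds.

### New results

**Theorem 1.**

(a) For every $N$ there are $N$ nilmanifolds **of dimension 9** whose Lie algebras are pairwise non-isomorphic, even over $\mathbb C$, and which are isospectral both for the sub-Laplacian and for the Laplacian of a left-invariant Riemannian extension. The same holds in every dimension greater than 9.

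(b) Statement (a) is false in every dimension at most 8.

(c) Every isospectral set of nilmanifolds contains only finitely many diffeomorphism types.

Thus $8m+3$ is replaced by the constant 9. For step two this constant is optimal, and $N$ cannot be replaced by infinity. The nine-dimensional examples satisfy the standing assumption of [BFIL] that $\mathfrak z$ is the whole centre. By Malcev rigidity, no two of them have homotopy equivalent finite covers.

Let $\Lambda=\mathfrak z\cap\log\Gamma$, with dual lattice $\Lambda^*\subset\mathfrak z^*$. Let $F(M)\subset\mathbb R$ be the field generated by the numbers $\lambda(T)$, where
$$\lambda\in\Lambda^*,\qquad X+T\in\log\Gamma\quad(X\in\mathfrak v,\ T\in\mathfrak z),\qquad \lambda([X,\mathfrak g])=0 .$$
This field does not depend on the metric.

**Theorem 2.** Suppose that $\pi$ is transcendental over $F(M)$. Then every nilmanifold $M'$ isospectral to $M$ has the same $n$ and $d$. In particular, $\dim M'=\dim M$.

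Nothing is assumed about $M'$ or about either metric. The hypothesis holds in each of the following cases.

* The space $\mathfrak v$ is spanned by elements of $\log\Gamma$. Then $F(M)=\mathbb Q$. This includes all the examples in [BFIL].
* The form $\lambda([\cdot,\cdot])$ is nondegenerate on $\mathfrak v$ for every nonzero $\lambda\in\Lambda^*$. Again $F(M)=\mathbb Q$. This includes all lattices in Heisenberg, $H$-type and Métivier groups.
* The pair $(G,\Gamma)$ is arbitrary, and $\mathfrak v$ lies outside a countable union of proper algebraic subsets of the space of complements to $\mathfrak z$.

I do not settle Problem (b) in the remaining case, where $\pi$ is algebraic over both $F(M)$ and $F(M')$.

Outside the class of nilmanifolds, the dimension is not audible.

**Theorem 3.** There are left-invariant step-two sub-Riemannian structures on $S^3\times S^3$ and $S^3\times T^4$ whose sub-Laplacians are isospectral. More generally, for every $m$ there are mutually isospectral sub-Riemannian compact Lie groups of dimensions $6m,6m+1,\dots,7m$.

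## 2. The spectrum

Identify $\mathfrak v$ with $\mathbb R^n$ so that $\log\Gamma$ projects onto $\mathbb Z^n$. Let $h$ be the matrix of the dual inner product on $\mathfrak v^*=\mathbb R^n$. For $\lambda\in\mathfrak z^*$ let $\omega_\lambda$ be the matrix of $\lambda([\cdot,\cdot])$. The map $\lambda\mapsto\omega_\lambda$ is injective. Write the nonzero eigenvalues of $\omega_\lambda h$ as $\pm\sqrt{-1}\,b_j(\lambda)$, with $b_j(\lambda)>0$ and $1\le j\le r(\lambda)$. For $\lambda\in\Lambda^*$ the matrix $\omega_\lambda$ is integral, so its image $W_\lambda\subset\mathfrak v^*$ is a rational subspace.

We use Pesce's decomposition of $L^2(M)$ ([P]; see also [GW2, Appendix]). The coadjoint orbit of $(\alpha,\lambda)\in\mathfrak v^*\oplus\mathfrak z^*$ is $(\alpha+W_\lambda,\lambda)$. Its representation occurs exactly when $(\alpha,\lambda)$ is integral on $\log\Gamma\cap(\ker\omega_\lambda\oplus\mathfrak z)$. The multiplicity $m_\lambda$ is then the absolute Pfaffian of $\omega_\lambda$ on $\mathbb Z^n/(\mathbb Z^n\cap\ker\omega_\lambda)$, with $m_0=1$. In this representation $\Delta$ has the eigenvalues
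$$4\pi^2\min_{w\in W_\lambda}h(\alpha+w)+2\pi\sum_j(2k_j+1)b_j(\lambda),\qquad k\in\mathbb N_0^{r(\lambda)}. \tag{1}$$
For a Riemannian extension with $\mathfrak v\perp\mathfrak z$, one adds $4\pi^2|\lambda|^2$.

For $\lambda\in\Lambda^*$ and $\mu\in\mathbb Z^n\cap\ker\omega_\lambda$, choose $\mu+T_\mu\in\log\Gamma$. The map $\mu\mapsto\lambda(T_\mu)\bmod\mathbb Z$ is a homomorphism. Hence the $\alpha$ that occur form a coset $a_\lambda+\mathbb Z^n+W_\lambda$, where $a_0=0$ and
$$a_\lambda\cdot\mu\in F(M)\quad(\mu\in\mathbb Z^n\cap\ker\omega_\lambda),\qquad a_{m\lambda}\in ma_\lambda+\mathbb Z^n+W_\lambda\quad(m\ge1). \tag{2}$$

We also use the heat asymptotics [BFI, F]. With $d\lambda$ giving $\Lambda^*$ covolume one,
$$\operatorname{tr}e^{-t\Delta}\sim c_M\,t^{-n/2-d},\qquad c_M=\frac{(4\pi)^{-n/2}}{\sqrt{\det h}}\int_{\mathfrak z^*}\prod_j\frac{2\pi b_j(\lambda)}{\sinh 2\pi b_j(\lambda)}\,d\lambda . \tag{3}$$

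## 3. Proof of Theorem 1

We use the principle of isospectral brackets from [G, GW2]. Our brackets come from a twisted Hermitian form of the classical Moore matrices of a Hesse cubic. Determinantal representations of cubics were used by du Sautoy [dS] to build nine-dimensional nilpotent groups for a different purpose.

### 3.1. Two cubics

Put
$$f(x,y,z)=x^3+2y^3+4z^3-50xyz.$$
In the coordinates $X=x$, $Y=2^{1/3}y$, $Z=4^{1/3}z$ this is the smooth Hesse cubic $X^3+Y^3+Z^3-25XYZ$. It has no nonzero integer zero: reducing $f=0$ modulo 2, 4 and 8 shows in turn that $x$, $y$ and $z$ are even.

Next consider, for $s=u+\mathrm iv$, the equation
$$1+s^3+\bar s^3=25\,s\bar s. \tag{4}$$
Its projective closure is
$$\mathcal C:\quad w^3+2u^3-6uv^2=25w(u^2+v^2).$$
This is a smooth cubic over $\mathbb Q$. Its reduction modulo 5 is also smooth, being the Fermat cubic in the coordinates $w,u\pm\mathrm iv$.

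Take $(u:v:w)=(0:1:0)$ as origin. The rational point $(0:1:5)$, which is $s=\mathrm i/5$, reduces to the origin modulo 5. Reduction at an odd prime of good reduction is injective on rational torsion, so this point has infinite order. Its multiples accumulate at the point itself in the compact group $\mathcal C(\mathbb R)$. Therefore
$$\mathcal S=\{s\in\mathbb Q(\mathrm i):\ s\text{ satisfies (4) and }|s|<1/3\}$$
is infinite.

### 3.2. Isospectral Hermitian matrices

For $s\in\mathcal S$ and $\lambda=(x,y,z)\in\mathbb R^3$, define
$$R_s(\lambda)=\begin{pmatrix}x&2sz&\bar sy\\ 2\bar sz&2y&sx\\ sy&\bar sx&z\end{pmatrix}.$$
By (4),
$$\det R_s(\lambda)=2(1+s^3+\bar s^3)xyz-|s|^2(x^3+2y^3+4z^3)=-|s|^2f(\lambda).$$

Let $\lambda_0=(1,1,1)$, so that $f(\lambda_0)=-43$. Since $|s|<1/3$, the Hermitian matrix $43R_s(\lambda_0)$ is strictly diagonally dominant and hence positive definite. Its determinant is $|43^2s|^2$, a norm from $\mathbb Q(\mathrm i)$.

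A positive definite Hermitian form $q$ over $\mathbb Q(\mathrm i)$ of rank at least 2 represents 1. Indeed, $q(v)-t^2$ is an indefinite rational quadratic form in at least five variables, so it is isotropic by Meyer's theorem. Splitting off two unit vectors and using the determinant, we find $T_s\in GL_3(\mathbb Q(\mathrm i))$ such that
$$S_s(\lambda):=43\,T_s^*R_s(\lambda)T_s\quad\text{satisfies}\quad S_s(\lambda_0)=I.$$
Then
$$\det(S_s(\lambda)-tI)=\det S_s(\lambda-t\lambda_0)=f(\lambda-t\lambda_0)/f(\lambda_0). \tag{5}$$
So the eigenvalues of $S_s(\lambda)$ do not depend on $s$, and they are nonzero for $\lambda\in\mathbb Z^3\setminus\{0\}$.

### 3.3. The manifolds

Given finitely many $s\in\mathcal S$, choose one integer $k_0>0$ such that all the matrices $k_0S_s(\lambda)$, $\lambda\in\mathbb Z^3$, have entries in $2\mathbb Z[\mathrm i]$. Define $\mathfrak g_s=\mathbb C^3\oplus\mathbb R^3$, with $\mathbb R^3$ central, by
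$$\lambda\cdot[v,w]=k_0\operatorname{Im}\big(v^*S_s(\lambda)w\big).$$
Its isomorphism class does not depend on $k_0$. The map $\lambda\mapsto S_s(\lambda)$ is injective and $S_s(\lambda_0)=I$, so $\mathbb R^3$ is both the commutator and the centre. The set $\Gamma_s=\exp(\mathbb Z[\mathrm i]^3\oplus\mathbb Z^3)$ is a lattice. Use the standard inner products on $\mathbb C^3$ and $\mathbb R^3$.

In (1), the contribution of $\lambda=0$ is the spectrum of $\mathbb R^6/\mathbb Z^6$. For $\lambda\in\mathbb Z^3\setminus\{0\}$ we have $W_\lambda=\mathfrak v^*$, so exactly one orbit contributes. The numbers $b_j(\lambda)$ are the absolute values of the eigenvalues of $k_0S_s(\lambda)$, and $m_\lambda=b_1b_2b_3$. By (5), none of this depends on $s$. The manifolds are therefore isospectral for both operators.

### 3.4. The Lie algebras

We show that each complex isomorphism class contains $\mathfrak g_s\otimes\mathbb C$ for only finitely many $s\in\mathcal S$. In a suitable basis, the complexified bracket has matrix
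$$\Omega^s(\lambda)=\begin{pmatrix}0&R_s(\lambda)\\-R_s(\lambda)^T&0\end{pmatrix}.$$
For a matrix $\Omega=x\Omega_1+y\Omega_2+z\Omega_3$ with $\Omega_1$ invertible, put
$$J(\Omega)=\operatorname{tr}\big((\Omega_1^{-1}\Omega_2\Omega_1^{-1}\Omega_3)^2\big).$$
This is unchanged by congruence $\Omega\mapsto T^T\Omega T$ and by scaling. Writing $R_s=xR_1+yR_2+zR_3$, direct multiplication gives
$$R_1^{-1}R_2R_1^{-1}R_3=\frac{2}{s\bar s}\operatorname{diag}(\bar s^3,s^3,1).$$
Transposing $R_s$ exchanges $s$ and $\bar s$, so
$$J(\Omega^s)=\frac{8(1+s^6+\bar s^6)}{(s\bar s)^2}.$$
Regard $s,\bar s$ as independent coordinates on the irreducible complex curve $\mathcal C$. This function has a pole at $(0,-1)$. It is thus nonconstant and takes each value finitely often.

If $\mathfrak g_{s'}\otimes\mathbb C\cong\mathfrak g_s\otimes\mathbb C$, then $\Omega^{s'}$ is congruent to $\Omega^s\circ g$ for some $g\in GL_3(\mathbb C)$. Taking determinants shows that $g$ preserves the curve $f=0$. A smooth plane cubic has only finitely many projective automorphisms. So, for fixed $s$, there are finitely many possible values of $J(\Omega^{s'})$, and hence finitely many possible $s'$.

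Since $\mathcal S$ is infinite, this proves (a) in dimension 9. In higher dimensions, take products with a fixed flat torus. This preserves isospectrality. It also preserves the bracket $\bigwedge^2(\mathfrak g/\text{centre})\to[\mathfrak g,\mathfrak g]$, which distinguishes the algebras.

### 3.5. Optimality

There are only finitely many real two-step nilpotent Lie algebras of dimension at most 8. See [St] for dimension at most 7 and [BDG] for dimension 8. This proves (b).

For (c), fix the spectrum. By (3) it determines $c_M$ and $n+2d$, so we may also fix $n$ and $d$. All constants below depend only on these data.

By (1), $4\pi^2h(\xi)$ is at least the first positive eigenvalue for every $\xi\in\mathbb Z^n\setminus\{0\}$. In a Minkowski-reduced basis we therefore have $h\ge\delta I$ for a constant $\delta>0$. Define a Euclidean norm on $\mathfrak z^*$ by
$$\|\lambda\|^2=\sum_j b_j(\lambda)^2=\tfrac12\operatorname{tr}(\omega_\lambda^Th\,\omega_\lambda h).$$
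Then $\|\lambda\|\ge\delta\max_{j,k}|(\omega_\lambda)_{jk}|$. In particular, nonzero vectors of $\Lambda^*$ have norm at least $\delta$.

The integrand in (3) is at most $x/\sinh x$ with $x=2\pi\|\lambda\|/\sqrt n$. Also $\det h\ge\delta^n$. So (3) bounds from above the covolume of $\Lambda^*$ in the norm $\|\cdot\|$. By Minkowski's second theorem, $\Lambda^*$ has a basis of bounded norm. The corresponding integer matrices $\omega_\lambda$ have bounded entries.

These matrices give the commutator relations in a presentation of $\Gamma$. Hence there are finitely many possible groups $\Gamma$. By Malcev rigidity, $\Gamma$ determines $M$ up to diffeomorphism. ∎

## 4. Proof of Theorem 2

The two terms of (1) carry different powers of $\pi$, as used in [BFIL, Remark 6.1]. In general this does not separate them, because $h$ may involve $\pi$ and degenerate $\lambda$ contribute both terms. We instead apply a derivation of $\mathbb R$ to the eigenvalues, and then recover the contribution of $\lambda=0$ in stages.

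Give $\mathfrak v^*=\mathbb R^n$ the inner product $\langle x,y\rangle=x^THy$, where $H=4\pi^2h$. Write $i=(\lambda,k)$ for the indices in (1), with $i=0$ for $\lambda=0$. Set
$$W_i=W_\lambda,\qquad a_i=a_\lambda,\qquad m_i=m_\lambda,\qquad\beta_i=2\pi\sum_j(2k_j+1)b_j(\lambda).$$
Let $\Pi_i$ be the orthogonal projection onto $K_i=W_i^\perp$. Then $L_i=\Pi_i\mathbb Z^n$ is a lattice in $K_i$. Put $\Xi_i=\Pi_ia_i+L_i$. The spectrum consists of the numbers
$$E=|\eta|^2+\beta_i\qquad(\eta\in\Xi_i),$$
each counted $m_i$ times. Only finitely many indices have $\beta_i$ below any given bound, and $K_i=\mathbb R^n$ only for $i=0$. Primes denote the corresponding objects for $M'$.

### 4.1. Differentiating the spectrum

Since $\pi$ is transcendental over $F(M)$, there is a derivation $D:\mathbb R\to\mathbb R$ with $D|_{F(M)}=0$ and $D\pi=\pi$. It is $\mathbb Q$-linear. Apply it entrywise to vectors and matrices, and extend it to $\mathbb C$. The operator $A=H^{-1}DH$ is symmetric for $\langle\cdot,\cdot\rangle$.

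**Lemma 4.** The following hold for both $M$ and $M'$.

(a) $D(|\eta|^2)=\langle A\eta,\eta\rangle$ for all $\eta\in\Xi_i$.

(b) If $\langle Aw,w\rangle\le\kappa|w|^2$ on $W_i$, then $\kappa\beta_i-D\beta_i\ge\beta_i$.

*Proof.* Put $c=4\pi^2b_j(\lambda)$ and choose $0\ne v\in W_\lambda\otimes\mathbb C$ with $\omega_\lambda Hv=\sqrt{-1}\,cv$. Apply $D$ and multiply on the left by $v^*H$. We have $D\omega_\lambda=0$ and $v^*H\omega_\lambda=\sqrt{-1}\,cv^*$, so the terms containing $Dv$ cancel. This leaves $Dc/c=v^*(DH)v/v^*Hv$, and hence
$$\frac{D(2\pi b_j)}{2\pi b_j}=\frac{v^*(DH)v}{v^*Hv}-1 .$$
This proves (b), and also $|D\beta_i|\le(\|A\|+1)\beta_i$.

Write $\eta=\xi+a_i+w$ with $\xi\in\mathbb Z^n$ and $w\in W_i$. Since $W_i$ is rational, $Dw\in W_i$. Therefore
$$D(|\eta|^2)=\langle A\eta,\eta\rangle+2\langle\eta,Da_i\rangle. \tag{6}$$
For $M$, (2) shows that $Da_\lambda$ annihilates $\ker\omega_\lambda$, so $Da_\lambda\in W_\lambda$. This proves (a) for $M$. It follows that $|DE|\le CE$ on the common spectrum, for some constant $C$.

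Now work on $M'$, omitting primes. Suppose that $u=\Pi_iDa_i\ne0$ for some $i=(\lambda,k)$. The indices $(m\lambda,0)$, $m\ge1$, all have the same lattice $L_i$. So we can choose $\eta\in\Xi_{(m\lambda,0)}$ at bounded distance from $\sqrt m\,u$. The resulting eigenvalue is $E=O(m)$, whereas (2) and (6) give $DE=2m^{3/2}|u|^2+O(m)$. This contradiction proves (a) for $M'$. ∎

### 4.2. Quadratic polynomials modulo primes

Let $q$ be a real polynomial of degree at most 2 on $\mathbb Z^\nu$, where $\nu\ge0$. Let $\chi$ be a homomorphism, not necessarily continuous, from $(\mathbb R,+)$ to the group of roots of unity. Then $\chi\circ q$ is periodic. Denote its mean by $G_q(\chi)$.

Given two such polynomials $q,q'$, possibly in different numbers of variables, choose a finitely generated subgroup $\Theta\subset\mathbb R$ containing their coefficients. Call them *equivalent* if their values have the same probability distribution in $\Theta/\ell\Theta$ for all but finitely many primes $\ell$. An inclusion of two such groups is injective modulo almost every prime. So the definition does not depend on $\Theta$, and it is an equivalence relation. Constants are equivalent only when equal.

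For a $\mathbb Q$-linear map $\phi:\mathbb R\to\mathbb R$, let $\phi q$ be the real polynomial obtained by applying $\phi$ to the coefficients. It is the unique polynomial that agrees with $\phi\circ q$ on $\mathbb Z^\nu$.

**Lemma 5.**

(a) Suppose that $q,q'$ are equivalent and that $\phi q,\phi q'$ both have real critical points. Then $\phi q$ and $\phi q'$ have the same critical value, and their quadratic parts have the same rank.

(b) If a finite sum $\sum c_qG_q$ vanishes identically, so does its subsum over each equivalence class.

*Proof.* (a) An invertible real affine substitution turns $\phi q$ into $c+\sum_{j\le r}d_jx_j^2$ with all $d_j\ne0$. Do the same for $q'$. Choose a finitely generated subring $\mathcal R\subset\mathbb R$ containing:

* $\phi(\Theta)$;
* the coefficients of both substitutions and of their inverses;
* $c$, $c'$, all $d_j^{\pm1}$ and $(d_j')^{\pm1}$, and $(c-c')^{-1}$ if $c\ne c'$.

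By the Nullstellensatz, $\mathcal R$ maps to a number field. That field has infinitely many primes of degree one. So there are ring homomorphisms $\theta:\mathcal R\to\mathbb F_\ell$ for infinitely many odd primes $\ell$.

The map $\psi(x)=\exp(2\pi\sqrt{-1}\,\theta(\phi x)/\ell)$ is a character of $\Theta/\ell\Theta$. By the evaluation of quadratic Gauss sums, the fourth power of the mean of $\psi\circ q$ is
$$\ell^{-2r}\exp(8\pi\sqrt{-1}\,\theta(c)/\ell).$$
For large $\ell$ this equals the corresponding expression for $q'$. Thus $r=r'$ and $\theta(c-c')=0$, which forces $c=c'$.

(b) We adapt Dedekind's argument for independence of characters. Take $\Theta$ containing all coefficients. The group of roots of unity is divisible, so every finite-order character of $\Theta$ extends to $\mathbb R$. We may therefore work on $\Theta$. For characters of coprime orders, the Chinese remainder theorem gives $G_q(\chi\psi)=G_q(\chi)G_q(\psi)$.

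Fix $\chi$ and a class $\tau$ occurring in the sum. For each polynomial $p\notin\tau$ in the sum, choose a character $\psi_p$ of large prime order such that $G_q(\psi_p)$ has one common value for the $q\in\tau$ in the sum, different from $G_p(\psi_p)$. Take these primes distinct and coprime to the order of $\chi$. Expanding the product and using multiplicativity gives
$$\sum_qc_qG_q(\chi)\prod_{p\notin\tau}\big(G_q(\psi_p)-G_p(\psi_p)\big)=0 .$$
The product vanishes for $q\notin\tau$ and equals one nonzero constant for all $q\in\tau$. ∎

### 4.3. An averaging lemma

For $\alpha,y\ge0$ let $\gamma_{\alpha,y}$ be the measure with Laplace transform $t^{-\alpha}e^{-ty}$. It is $\delta_y$ if $\alpha=0$, and has density $(x-y)_+^{\alpha-1}/\Gamma(\alpha)$ otherwise. A sum $\sum c_{\alpha,y}\gamma_{\alpha,y}$ with finitely many terms below each bound on $y$ determines its coefficients. To see this, look near the smallest $y$ at which two sets of coefficients differ.

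**Lemma 6.** Let $\Xi$ be a coset of a lattice $L$ in a real vector space $Y$. Let $R\ge0$ and $S>0$ be quadratic forms on $Y$. Let $N$ be the smallest $L$-rational subspace containing $\ker R$, and put $\rho=\dim\ker R$ and $\alpha=(\dim N-\rho)/2$. There is $c>0$ such that, for every periodic $g:\Xi\to\mathbb C$,
$$\epsilon^{\rho/2}\sum_{\eta\in\Xi}g(\eta)e^{-\epsilon S(\eta)}\delta_{R(\eta)}\ \longrightarrow\ c\sum_C\bar g(C)\,\gamma_{\alpha,y(C)}\qquad(\epsilon\downarrow0)$$
against compactly supported continuous functions. Here $C$ runs over the cosets of $L\cap N$ in $\Xi$, $\bar g(C)$ is the mean of $g$ on $C$, and $y(C)=\min_{C+N}R$. Only finitely many $C$ have $y(C)$ below any given bound.

*Proof.* The form $\bar R(\eta)=\min_{\eta+N}R$ is positive definite on $Y/N$. This gives the last assertion.

By linearity, assume that $g$ is the indicator function of $\eta_0+kL$. The measures are then positive. By the continuity theorem, it suffices to prove convergence of their Laplace transforms at each $t>0$.

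Put $m=\dim Y$ and $B=tR+\epsilon S$, with dual form $B^*(\mu)=\sup_x(2\mu(x)-B(x))$. Poisson summation gives
$$\sum_{\eta\in\eta_0+kL}e^{-B(\eta)}=\frac{\pi^{m/2}}{k^m\sqrt{\det B}}\sum_{\mu\in k^{-1}L^*}e^{-\pi^2B^*(\mu)+2\pi\sqrt{-1}\,\mu(\eta_0)},$$
where the determinant is taken in a basis of $L$.

As $\epsilon\downarrow0$, we have $\det B\sim c_1\epsilon^\rho t^{m-\rho}$ with $c_1>0$, and $B^*(\mu)$ increases. Its limit is infinite unless $\mu$ vanishes on $\ker R$. Since $\mu$ is rational, that means it vanishes on $N$, and the limit is then $(t\bar R)^*(\mu)$.

Multiply by $\epsilon^{\rho/2}$. Dominated convergence and Poisson summation on $Y/N$ give the limit
$$c\,t^{-\alpha}k^{-\dim N}\sum_{\bar\eta} e^{-t\bar R(\bar\eta)},$$
where $\bar\eta$ runs over the image of $\eta_0+kL$ in $Y/N$, and $c$ is independent of $t,k,\eta_0$. The mean $\bar g$ equals $k^{-\dim N}$ on that image and vanishes elsewhere. ∎

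### 4.4. The induction

Let $\kappa_1>\dots>\kappa_p$ list the eigenvalues of $A$ and $A'$ together, and put $\kappa_0=\infty$. Set
$$U_j=\ker(A-\kappa_j),\qquad V_j=U_1\oplus\dots\oplus U_j.$$
Some $U_j$ may be zero. Let $N_j$ be the smallest rational subspace of $\mathbb R^n$ containing $V_j$.

A *$j$-piece* is a pair $P=(i,C)$, where $C$ is a coset of $L_i\cap\Pi_iN_j$ in $\Xi_i$. After an affine identification $C\cong\mathbb Z^{\nu(P)}$, it carries the polynomial $q_P(\eta)=|\eta|^2+\beta_i$. Write $G_P=G_{q_P}$, and call pieces equivalent when their polynomials are. The quadratic part of $q_P$ is positive definite. So Lemma 5(a), with $\phi$ the identity, shows that $\nu(P)$ depends only on the class of $P$.

**Claim.** For each $0\le j\le p$ there are a set of indices $I_j\ni0$ and weights $w_i>0$ $(i\in I_j)$, and likewise for $M'$, with the following properties.

1. $V_j\subset K_i$ for all $i\in I_j$, and likewise for $M'$.
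2. Each equivalence class $\tau$ contains finitely many $j$-pieces with index in $I_j$ or $I_j'$, and summing over these gives
$$\sum_{P=(i,C)\in\tau}w_iG_P=\sum_{P'=(i',C')\in\tau}w'_{i'}G_{P'}. \tag{7}$$

For $j=0$ the pieces are single points. Take all indices and $w_i=m_i$. Then (7) is isospectrality.

Assume the Claim for some $j<p$, and put $\kappa=\kappa_{j+1}$.

**Step 1: class invariants.** For $\kappa\le z<\kappa_j$ put $\phi_z(x)=zx-Dx$ and
$$B_z(\eta)=\sum_{l>j}(z-\kappa_l)|\eta_l|^2\ge0,$$
where $\eta_l$ is the $U_l$-component of $\eta$.

Let $P=(i,C)$ be a $j$-piece or a $(j+1)$-piece with $i\in I_j$. Let $T$ be $\Pi_iN_j$ or $\Pi_iN_{j+1}$ accordingly. By Lemma 4(a), $\phi_zq_P$ is the restriction to $C+T$ of
$$\langle(z-A)\eta,\eta\rangle+\phi_z(\beta_i).$$
Since $\Pi_i$ fixes $V_j$, we have $V_j\subset T$. Thus $C+T$ is the product of $V_j$ and an affine subspace of $V_j^\perp$. The operator $z-A$ is negative definite on $V_j$ and positive semidefinite on $V_j^\perp$. Hence critical points exist, and the critical value is
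$$f_P(z)=\min_{C+T}B_z+\phi_z(\beta_i). \tag{8}$$
For $z=\kappa$, the kernel of the quadratic part is $T\cap U_{j+1}$. By Lemma 5(a), both $f_P(z)$ and $\dim(T\cap U_{j+1})$ agree on equivalent pieces, from either manifold.

For $i\in I_j$ we have $W_i\perp V_j$. So Lemma 4(b) gives
$$f_P(\kappa)\ge\phi_\kappa(\beta_i)\ge\beta_i. \tag{9}$$

**Step 2: a common measure.** Fix $z\in(\kappa,\kappa_j)$ and a character $\chi$. Summing over the $j$-pieces with $i\in I_j$, define
$$\sigma_\epsilon=\sum_Pw_iG_P(\chi)\,e^{-\epsilon f_P(z)}\,\delta_{f_P(\kappa)} .$$
By (9), only finitely many $i$ contribute on any bounded interval.

For fixed $i$, the $j$-pieces are the points of the image of $\Xi_i$ in $Y_i=K_i/\Pi_iN_j$. Let $R_i$ and $S_i$ be the quadratic forms on $Y_i$ obtained by minimizing $B_\kappa$ and $B_z$ along cosets. The form $S_i$ is positive definite, because $\ker B_z=V_j\subset\Pi_iN_j$. By (8), $\sigma_\epsilon$ converges absolutely on bounded intervals. Grouping by classes and using (7) and Step 1 gives $\sigma_\epsilon=\sigma'_\epsilon$.

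**Step 3: the limit.** The kernel of $R_i$ is the image of $K_i\cap V_{j+1}$ in $Y_i$. Call its dimension $\rho_i$. The projection $\Pi_i$ induces a rational surjection $Y_0\to Y_i$. Since $K_i\cap V_{j+1}\subset\Pi_iV_{j+1}$, the image of $\ker R_0$ contains $\ker R_i$. Hence $\rho_i\le\rho_0$.

Let $\tilde I=\{i\in I_j:\rho_i=\rho_0\}$. For $i\in\tilde I$, the image of $\ker R_0$ equals $\ker R_i$. The smallest rational subspace containing $\ker R_i$ is therefore $\Pi_iN_{j+1}/\Pi_iN_j$.

For fixed $i$, the function $P\mapsto G_P(\chi)$ is periodic. Its mean over the $j$-pieces inside a $(j+1)$-piece $Q$ is $G_Q(\chi)$. Apply Lemma 6 to each $i$. Indices outside $\tilde I$ disappear in the limit, and we obtain
$$\lim_{\epsilon\downarrow0}\epsilon^{\rho_0/2}\sigma_\epsilon=\sum_{Q=(i,C),\ i\in\tilde I}\tilde w_i\,G_Q(\chi)\,\gamma_{\alpha_i,f_Q(\kappa)} . \tag{10}$$
Here $Q$ runs over $(j+1)$-pieces, and $\tilde w_i>0$ and $\alpha_i$ are independent of $\chi$. By (9) and Lemma 6, only finitely many of these $Q$ have $f_Q(\kappa)$ below any bound. In particular, each class contains finitely many of them.

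For the trivial character the limit is nonzero. The same holds for $M'$, so $\rho_0=\rho_0'$. Hence (10) agrees for the two manifolds, for every $\chi$.

Comparing coefficients of each $\gamma_{\alpha,y}$ gives a finite linear relation among the functions $G_Q$ and $G_{Q'}$. Split it into classes by Lemma 5(b), and sum over $\alpha$. This proves (7) for the $(j+1)$-pieces with indices in $\tilde I$ and $\tilde I'$, with weights $\tilde w$ and $\tilde w'$.

**Step 4: selection.** Evaluating this identity at the trivial character shows that the same classes occur for both manifolds. For a $(j+1)$-piece with index $i\in\tilde I$, Step 1 gives the class invariant
$$\dim(\Pi_iN_{j+1}\cap U_{j+1})=\dim(K_i\cap U_{j+1}).$$
Its maximum is $\dim U_{j+1}$, attained at $i=0$. This maximum is therefore the same for both manifolds.

Keep only the classes attaining it. Their pieces are exactly those with index in
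$$I_{j+1}=\{i\in\tilde I:\ U_{j+1}\subset K_i\},$$
and likewise for $M'$. This proves the Claim for $j+1$.

**Conclusion.** For $j=p$ we have $V_p=\mathbb R^n$, so $I_p=\{0\}$. Exactly one piece remains, namely $(0,\mathbb Z^n)$. By (7), it is equivalent to the one remaining piece $(0,\mathbb Z^{n'})$ of $M'$. Since $\nu$ is a class invariant, $n=n'$. Finally, (3) gives $n+2d=n'+2d'$, so $d=d'$. ∎

## 5. Proof of Theorem 3

The standard left-invariant sub-Laplacian on $S^3=SU(2)$ is the round Laplacian with its Hopf-fibre term removed. The spherical harmonics of bidegree $(p,q)$ form a space of dimension $p+q+1$. On this space the operator acts by
$$(p+q)(p+q+2)-(p-q)^2=2(2pq+p+q).$$
Let $S_c$ denote this sphere, rescaled to have eigenvalues $c(2pq+p+q)$. Put
$$x=e^{-t},\qquad\varphi(x)=\sum_{k\in\mathbb Z}x^{k^2},\qquad\psi(x)=\sum_{k\ge0}x^{k(k+1)/2}.$$
We use two classical identities (see [Be]), in which $\sigma$ is the sum of divisors:
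$$\psi(x)^4=\sum_{k\ge0}\sigma(2k+1)x^k,\qquad\psi(x)^2=\varphi(x)\psi(x^2).$$

The equation $k=2pq+p+q$ is equivalent to $2k+1=(2p+1)(2q+1)$. So the eigenvalue $ck$ has multiplicity
$$\sum_{ab=2k+1}\frac{a+b}{2}=\sigma(2k+1).$$
Thus $S_c$ has heat trace $\psi(x^c)^4$. The flat torus $T^4=\mathbb R^4/2\pi\mathbb Z^4$ has heat trace $\varphi(x)^4$. The fourth power of the second identity is
$$\psi(x)^4\,\psi(x)^4=\psi(x^2)^4\,\varphi(x)^4 .$$
Hence $S_1\times S_1$ and $S_2\times T^4$, of dimensions 6 and 7, are isospectral. The products
$$(S_1\times S_1)^{m-j}\times(S_2\times T^4)^j,\qquad0\le j\le m,$$
are then mutually isospectral and have dimensions $6m+j$. ∎
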